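\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\e}{\varepsilon}
\newcommand{\oh}{\tfrac12}
\newcommand{\R}{\mathbb R}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{conj}{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title{Mean values of products of error terms in the Piltz divisor problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta_k(x)$ be the error term in the summatory function of the $k$-fold divisor function. For $2\le k<\ell\le4$ we evaluate $\int_1^X\Delta_k(x)\Delta_\ell(x)\,dx$ asymptotically, with a power saving. The main term is $X^{2-1/k}$ times a polynomial in $\log X$ of degree $k(\ell-k)$ with positive leading coefficient. This settles a problem of Ivi\'c and Zhai, and shows that their published upper bound for $(k,\ell)=(2,3)$ is incorrect. Under the Lindel\"of hypothesis we obtain the same formula for $\ell=k+1$ and every $k\ge 2$.
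\end{abstract}

\maketitle

\section{Introduction}

Let $d_k(n)$ count the ordered factorizations of $n$ into $k$ factors. The Piltz divisor problem concerns the error terms
\[
\Delta_k(x)=\sum_{n\le x}d_k(n)-\operatorname*{Res}_{s=1}\frac{\zeta(s)^kx^s}{s}\qquad(x>0),
\]
and much of what is known about them comes from mean values. The formula
\begin{equation}\label{tong}
\int_1^X\Delta_k(x)^2\,dx\sim\frac{X^{2-1/k}}{(4k-2)\pi^2}\sum_{m=1}^\infty\frac{d_k(m)^2}{m^{1+1/k}}
\end{equation}
was proved by Cram\'er \cite{Cr} for $k=2$ and by Tong \cite{To} for $k=3$. For $k=4$, Heath-Brown \cite{HB2} proved the upper bound $O(X^{7/4+\e})$. The right side of \eqref{tong} is the diagonal contribution of the Vorono\"{\i} series $\sum_m v_m(x)$ of $\Delta_k(x)$, whose terms are
\begin{equation}\label{vm}
v_m(x)=\frac{x^{(k-1)/(2k)}}{\pi\sqrt k}\,\frac{d_k(m)}{m^{(k+1)/(2k)}}\cos\Big(2\pi k(mx)^{1/k}+\frac{(k-3)\pi}4\Big).
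\end{equation}

Our subject is the hybrid mean value
\[
I_{k,\ell}(X)=\int_1^X\Delta_k(x)\Delta_\ell(x)\,dx,\qquad 2\le k<\ell.
\]
Here the two Vorono\"{\i} series have no frequency in common, so there is no diagonal. The Cauchy--Schwarz inequality gives $I_{k,\ell}(X)\ll X^{2-1/(2k)-1/(2\ell)+\e}$ for $\ell\le4$, and one expects further cancellation. Ivi\'c and Zhai \cite{IZ} began the study of these integrals and published the estimates
\begin{equation}\label{IZbounds}
I_{2,3}(X)\ll X^{13/9}(\log X)^{10/3},\qquad I_{2,4}(X)\ll X^{25/16+\e}.
\end{equation}
They wrote that ``the true order of these integrals remains elusive and represents a difficult problem''. Cai and Zhai later obtained $I_{3,4}(X)\ll X^{5/3+\e}$. These three bounds are the results on $I_{k,\ell}$ recorded in Zhai's 2026 survey \cite[Section 4.1]{Zh}.

We shall show that all three integrals have main terms. The following constants describe them.

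\begin{defn}
For positive integers $r,k,m$, with $\nu_p(m)$ the exponent of $p$ in $m$, put
\[
a_{r,k}(m)=\prod_p\Big(1-\frac1p\Big)^{rk}\sum_{j=0}^\infty\frac{d_r(p^j)\,d_k(p^{j+\nu_p(m)})}{p^j},
\qquad
g_{r,k}=\prod_{j=0}^{r-1}\frac{j!}{(j+k)!}.
\]
For $2\le k<\ell$ and $r=\ell-k$, put
\begin{equation}\label{Ckl}
C_{k,\ell}=\frac{g_{r,k}}{(4k-2)\pi^2k^{rk}}\sum_{m=1}^\infty\frac{d_k(m)\,a_{r,k}(m)}{m^{1+1/k}}.
\end{equation}
\end{defn}

Since $0<a_{r,k}(m)\ll m^\e$, the series converges and $C_{k,\ell}>0$. We propose the following formula in general.

\begin{conj}\label{conj}
Let $2\le k<\ell$. There are a number $\delta>0$ and a real polynomial $Q_{k,\ell}$ of degree $k(\ell-k)$, with leading coefficient $C_{k,\ell}$, such that
\[
I_{k,\ell}(X)=X^{2-1/k}Q_{k,\ell}(\log X)+O(X^{2-1/k-\delta}).
\]
\end{conj}

Our main result is unconditional.

\begin{thm}\label{main}
Conjecture \ref{conj} holds for $2\le k<\ell\le4$. More precisely, for every $\e>0$,
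\begin{align*}
I_{2,3}(X)&=X^{3/2}Q_{2,3}(\log X)+O(X^{4/3+\e}),\\
I_{2,4}(X)&=X^{3/2}Q_{2,4}(\log X)+O(X^{28/19+\e}),\\
I_{3,4}(X)&=X^{5/3}Q_{3,4}(\log X)+O(X^{38/23+\e}).
\end{align*}
The polynomials have degrees $2$, $4$, $3$ and leading coefficients $C_{2,3}$, $C_{2,4}$, $C_{3,4}$ respectively.
\end{thm}

For larger $\ell$ we have only a conditional result.

\begin{thm}\label{LH}
Assume the Lindel\"of hypothesis for $\zeta(s)$. Then Conjecture \ref{conj} holds for $\ell=k+1$ and every $k\ge2$, with any $\delta<1/(6k^2(k+1))$.
\end{thm}

\noindent{\bf Remarks}.
\begin{enumerate}
\item All coefficients of $Q_{k,\ell}$ are determined by \eqref{Rdef} below. Since $a_{1,2}(p^\nu)=1+\nu(1-1/p)$, the first formula gives
\[
\int_1^X\Delta_2(x)\Delta_3(x)\,dx\sim\frac{\zeta(3/2)^3}{48\pi^2}\prod_p\Big(1+\frac1{p^{3/2}}-\frac2{p^{5/2}}\Big)\,X^{3/2}(\log X)^2.
\]
\item This contradicts the first bound in \eqref{IZbounds}. The cause is a sign error between (3.6) and (3.7) of \cite{IZ} (we follow the notation of the arXiv version). The part of $x^{it}\cos(4\pi\sqrt{nx}-\frac\pi4)$ which has a saddle point has phase $t\log x-4\pi\sqrt{nx}$. The negative of this phase is used there, but the factor $\zeta(\frac14+it)^3$ is not conjugated. With the correct sign, the function $H_1$ in (3.15) of \cite{IZ} has derivative $\log(2\pi m/(nt))$. This vanishes within the range considered, so the first derivative test does not apply. The second bound in \eqref{IZbounds} is true, by Theorem \ref{main}.
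\item The main term can be checked by a formal calculation, which is not used in the proofs. Multiply the first Vorono\"{\i} term of $\Delta_2$ by the $n$-th term of $\Delta_3$. The phase $2\sqrt x-3(nx)^{1/3}$ is stationary at $x=n^2$, where it equals the \emph{integer} $-n$. The saddle points therefore reinforce one another. They add up to
\[
\frac1{2\pi^2}\sum_{n\le\sqrt X}d_3(n)n^2\sim\frac{X^{3/2}(\log X)^2}{48\pi^2},
\]
in agreement with the term $m=1$ of \eqref{Ckl}.
\end{enumerate}

Let us describe the method and its relation to earlier work. Like Ivi\'c and Zhai, we pair the Vorono\"{\i} series of $\Delta_k$ with the Mellin integral of $\Delta_\ell$ and apply the saddle point method in $x$. The saddle point reproduces the gamma factor of $\zeta(s)^k$. By the functional equation, the integral of $v_m\Delta_\ell$ thus becomes a weighted form of the twisted moment
\begin{equation}\label{twisted}
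\int\zeta(\oh+iu)^{\ell-k}\zeta(\oh-iu)^km^{-iu}\,du .
\end{equation}
For $(k,\ell)=(2,4)$ this is the twisted fourth moment, which Hughes and Young \cite{HY} evaluated by means of additive divisor sums. For $\ell=k+1$ we convert \eqref{twisted} into a sum of $d_\ell(n)e(-n/m)$, using the technique of Gonek \cite{Go} and Conrey, Ghosh and Gonek \cite{CGG}. The polar term of such sums was computed by Conrey and Gonek \cite{CG}. Related main terms for individual smoothed nonlinear twists of $L$-functions appear in the work of Kaczorowski and Perelli \cite{KP}. Finally we must bound the terms with large $m$, where \eqref{twisted} cannot be evaluated. We collect them into Dirichlet polynomials and estimate these against $|\zeta|^\ell$.

\subsection{Conventions and Notation}
We write $e(y)=e^{2\pi iy}$ and $s=\sigma+it$, and $p$ is always a prime. The letters $\e$ and $A$ stand for a small and a large positive constant, not necessarily the same at each occurrence. Implied constants may depend on $k,\ell,\e,A$. From now on $2\le k<\ell$ and $r=\ell-k$, and we assume that \emph{either $\ell\le4$ or the Lindel\"of hypothesis holds}.

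\section{Preliminaries}

\subsection{Estimates for $\zeta(s)$}
For $2\le j\le\ell$ and $T,X\ge1$, uniformly for $\sigma\ge\frac12$, we have
\begin{align}
\int_T^{T+T^{2/3}}|\zeta(\oh+it)|^j\,dt&\ll T^{2/3+\e},\label{short}\\
\int_T^{2T}|\zeta(\sigma+it)|^j\,dt&\ll T^{1+\e},\label{long}\\
|\zeta(\sigma+iT)|^j&\ll T^{\frac43\max(1-\sigma,0)+\e},\label{weyl}\\
\int_1^X\Delta_j(x)^2\,dx&\ll X^{2-1/j+\e}.\label{beta}
\end{align}
For $j\le4$, \eqref{short} is due to Iwaniec \cite{Iw}, while \eqref{long} and \eqref{weyl} follow from the classical fourth moment and Weyl bounds \cite[Chapters 5 and 7]{Ti}. The bound \eqref{beta} for $j\le 4$ was recalled in the introduction. Under the Lindel\"of hypothesis the first three bounds are immediate, and \eqref{beta} is part of \cite[Theorem 13.4]{Ti}. Interpolation between the fourth moment and Heath-Brown's twelfth moment \cite{HB1} gives
\begin{equation}\label{twelfth}
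\int_0^T|\zeta(\oh+it)|^b\,dt\ll T^{1+(b-4)/8+\e}\qquad(4\le b\le12).
\end{equation}
Write $\zeta(s)=\chi(s)\zeta(1-s)$. By Stirling's formula, for $t\ge1$,
\begin{equation}\label{chi}
\chi(\oh+it)=e^{i\pi/4}\Big(\frac{2\pi e}t\Big)^{it}\rho(t),\qquad\rho(t)=1+O(t^{-1}),\quad\rho^{(j)}(t)\ll_jt^{-j}.
\end{equation}

\subsection{Dirichlet polynomials}
Let $1\le M\le T^{k}$, and let $B(t)=\sum_{m\asymp M}b_mm^{-1/2+it}$ with $b_m\ll T^\e$. Put $\|F\|_q=(T^{-1}\int_T^{4T}|F(t)|^q\,dt)^{1/q}$. The mean value theorem \cite[Theorem 9.1]{IK}, applied to $B^j$, gives
\begin{equation}\label{mvt}
\|B\|_{2j}\ll_j T^\e\big(1+M^{1/2}T^{-1/(2j)}\big)\qquad(j=1,2,\dots).
\end{equation}
Huxley's large values theorem \cite{Hu} (see also \cite[Chapter 9]{IK}) gives
\begin{equation}\label{huxley}
\operatorname{meas}\{t\in[T,4T]:|B(t)|>\lambda\}\ll T^\e\big(M\lambda^{-2}+TM\lambda^{-6}\big)\qquad(\lambda\ge1).
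\end{equation}
Watt's theorem \cite{Wa} gives
\begin{equation}\label{watt}
\int_0^{5T}|\zeta(\oh+it)|^4|B(t)|^2\,dt\ll T^{1+\e}\qquad\text{if }M\le T^{1/4}.
\end{equation}

\subsection{Exponential integrals}
We use the saddle point lemma \cite[p.~71, Lemma 2]{KV} in the following form.

\begin{lem}\label{saddle}
Let $1\le U<U'\le2U$. On $[U,U']$ let $\phi$ be real and smooth, with $-\phi''\asymp U^{-1}$, $\phi'''\ll U^{-2}$ and $\phi^{(4)}\ll U^{-3}$. Let $b$ be smooth, with $b^{(j)}\ll HU^{-j}$ for $j=0,1,2$. If $\phi'(c)=0$ with $U<c<U'$, then
\[
\int_U^{U'}b(t)e^{i\phi(t)}\,dt=b(c)\sqrt{\frac{2\pi}{|\phi''(c)|}}\,e^{i\phi(c)-i\pi/4}
+O\Big(H+H\sum_{y\in\{U,U'\}}\min\big(U^{1/2},|\phi'(y)|^{-1}\big)\Big).
\]
\end{lem}

The next lemma is \cite[Lemma 2]{Go}, combined with Stirling's formula.

\begin{lem}\label{gonek}
Fix $c>1$. For large $U$, for $U\le V\le2U$ and for $y>0$,
\[
\frac1{2\pi i}\int_{c+iU}^{c+iV}\chi(1-s)y^{-s}\,ds=e(-y)\mathbf 1_{U<2\pi y\le V}
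+O\bigg(\frac{U^{c+1/2}}{y^{c}}\Big(\frac1U+\sum_{z\in\{U,V\}}\frac1{|z-2\pi y|+U^{1/2}}\Big)\bigg).
\]
\end{lem}

\subsection{The Mellin transform of $\Delta_j$}
Let $2\le j\le\ell$. By \eqref{beta}, the integral $\int_0^\infty\Delta_j(x)x^{-s-1}dx$ converges absolutely for $\frac12-\frac1{2j}<\sigma<1$. It equals $\zeta(s)^j/s$ there; see \cite[Section 12.5]{Ti}. Hence the function $y\mapsto e^{-y/2}\Delta_j(e^y)$, which lies in $L^1(\R)\cap L^2(\R)$, has Fourier transform
\[
f_j(t)=\frac{\zeta(\frac12+it)^j}{\frac12+it}.
\]
Note that $f_j(-t)=\overline{f_j(t)}$. By Plancherel's theorem,
\begin{equation}\label{inversion}
\Delta_j(x)=\frac{x^{1/2}}{2\pi}\int_\R f_j(t)x^{it}\,dt
\end{equation}
in the mean square sense. Moreover, for $h\in L^2[X,2X]$,
\begin{equation}\label{parseval}
\int_X^{2X}h(x)\Delta_\ell(x)\,dx=\frac1{2\pi}\int_\R f_\ell(u)\int_X^{2X}h(x)x^{1/2+iu}\,dx\,du.
\end{equation}

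\section{Setting up the evaluation of $I_{k,\ell}(X)$}

We work on $[X,2X]$ with $X$ large. Fix a smooth even function $\omega$ which equals $1$ on $[0,1]$, decreases on $[1,2]$ and vanishes on $[2,\infty)$. For $y>0$ put $W(y)=\omega(y/2)-\omega(y)$, so that $W$ is supported in $[1,4]$. The part of \eqref{inversion} with $|t|\asymp T$ is
\[
H_T(x)=\frac{x^{1/2}}\pi\,\Re\int_0^\infty W\Big(\frac tT\Big)f_k(t)x^{it}\,dt.
\]
The $m$-th Vorono\"{\i} term corresponds to the frequency $t_m(x)=2\pi(mx)^{1/k}$. We write $x_m(t)=(t/2\pi)^k/m$ for the inverse function, and define
\[
\mathcal N_T=\{m\ge1:T/4\le t_m(X)\le8T\},\qquad B_T(t)=\sum_{m\in\mathcal N_T}\frac{d_k(m)}{m^{1/2-it}}.
\]
Every $m\in\mathcal N_T$ satisfies $m\asymp T^k/X$. We cut the Vorono\"{\i} series at a parameter $Y$, where
\begin{equation}\label{Yrange}
1\le Y\le X^{1/(k-1)},\qquad\text{and we put}\quad T_1=(XY)^{1/k}.
\end{equation}
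A sum over $T\ge T_1$ always runs over $T=2^jT_1$ with $j\ge0$. The following lemma is proved in Section \ref{sec:technical}.

\begin{lem}\label{decomp}
{\rm(i)} For $T\ge X^{1/(2k)}$ and $X\le x\le2X$,
\[
H_T(x)=\frac{x^{1/2}}\pi\,\Re\int_0^\infty W\Big(\frac tT\Big)\chi(\oh+it)^kB_T(t)\frac{x^{it}}{\frac12+it}\,dt+O(T^{-A}).
\]
{\rm(ii)} For almost all $x\in[X,2X]$,
\[
\Delta_k(x)=\sum_{m\le Y}\omega\Big(\frac{t_m(x)}{T_1}\Big)v_m(x)+\sum_{T\ge T_1}H_T(x)+O(X^{1/2-1/k+\e}),
\]
where the sum over $T$ converges in $L^2[X,2X]$.
\end{lem}

By \eqref{beta} we have $\int_X^{2X}|\Delta_\ell(x)|\,dx\ll X^{3/2-1/(2\ell)+\e}$. Part (ii) therefore gives
\begin{equation}\label{split}
\int_X^{2X}\Delta_k(x)\Delta_\ell(x)\,dx=\sum_{m\le Y}\mathcal V_m+\sum_{T\ge T_1}\mathcal H_T+O(X^{2-1/k-1/(2\ell)+\e}),
\end{equation}
where
\[
\mathcal V_m=\int_X^{2X}\omega\Big(\frac{t_m(x)}{T_1}\Big)v_m(x)\Delta_\ell(x)\,dx,\qquad
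\mathcal H_T=\int_X^{2X}H_T(x)\Delta_\ell(x)\,dx.
\]
The next three propositions are proved in Sections \ref{sec:voronoi}, \ref{sec:twisted} and \ref{sec:high}. The first expresses $\mathcal V_m$ as a twisted moment.

\begin{prop}\label{resonance}
Let $m\le Y$, $U=t_m(X)$ and $U'=t_m(2X)$. Then
\[
\mathcal V_m=\frac{d_k(m)}{\pi\sqrt m}\,\Re\int_U^{U'}\omega\Big(\frac u{T_1}\Big)\frac{x_m(u)^2}{u^2}\,\zeta(\oh+iu)^r\zeta(\oh-iu)^km^{-iu}\,du
+O\Big(\frac{X^{2+\e}}{m^{1/2}U^{4/3}}\Big).
\]
\end{prop}

The second evaluates this moment.

\begin{prop}\label{moments}
In each case below there are real polynomials $P_m$ $(m\ge1)$ of degree $rk$, with coefficients $O(m^\e)$ and leading coefficient $g_{r,k}a_{r,k}(m)$, such that
\[
\int_U^V\zeta(\oh+iu)^r\zeta(\oh-iu)^km^{-iu}\,du=\frac1{\sqrt m}\int_U^VP_m\Big(\log\frac u{2\pi}\Big)du+O\big(U^{1+\e}\mathcal E(U,m)\big)
\]
for large $U$ and $U\le V\le2U$. The cases are:
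\begin{enumerate}
\item[(i)] $r=1$, $k\in\{2,3\}$ and $m\le U$, with $\mathcal E=U^{-1/3}+(m/U)^{1/2}$;
\item[(ii)] $r=k=2$ and $m\le U^{1/6}$, with $\mathcal E=m^{7/26}U^{-1/13}$;
\item[(iii)] $r=1$, $k\ge2$ and $m\le U$, under the Lindel\"of hypothesis, with $\mathcal E=m^{3/2}U^{-1/(2\ell)}$.
\end{enumerate}
\end{prop}

We now choose $Y$ and an exponent $\kappa$ as follows. The last column is used under the Lindel\"of hypothesis. Each choice satisfies \eqref{Yrange}.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
(k,\ell)&(2,3)&(2,4)&(3,4)&(k,k+1)\\\hline
Y&X^{1/3}&X^{1/19}&X^{7/23}&X^{1/(6k\ell)}\\
\kappa&1/6&1/38&1/69&1/(6k^2\ell)
\end{array}
\end{equation}

\begin{prop}\label{high}
With the choices \eqref{table} we have $\sum_{T\ge T_1}|\mathcal H_T|\ll X^{2-1/k-\kappa+\e}$.
\end{prop}

\begin{proof}[Proof of Theorems \ref{main} and \ref{LH}]
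Let $m\le Y$ and $U=t_m(X)$. Then $m\le U$ by \eqref{Yrange}, and in the case $(2,4)$ we have $m\le X^{1/19}\le U^{1/6}$. So Proposition \ref{moments} applies. The weight $\omega(u/T_1)x_m(u)^2u^{-2}$ has maximum and total variation $O(X^2U^{-2})$ on $[U,U']$, and in every case $\mathcal E\ge U^{-1/3}$. We insert Proposition \ref{moments} into Proposition \ref{resonance} by partial integration. We then substitute $u=t_m(x)$, so that $x_m(u)^2u^{-2}du=(2\pi k)^{-1}m^{-1/k}x^{1-1/k}dx$. This gives
\[
\mathcal V_m=\frac{d_k(m)}{2\pi^2k\,m^{1+1/k}}\int_X^{2X}\omega\Big(\frac{t_m(x)}{T_1}\Big)x^{1-1/k}P_m\Big(\frac{\log mx}k\Big)dx
+O\Big(\frac{X^{2-1/k+\e}}{m^{1/2+1/k}}\,\mathcal E(U,m)\Big).
\]
The factor $\omega$ equals $1$ unless $m\gg Y$. Removing it, and extending the sum of the main terms to all $m\ge1$, costs $O(X^{2-1/k+\e}Y^{-1/k})$. Define
\begin{equation}\label{Rdef}
R(L)=\frac1{2\pi^2k}\sum_{m=1}^\infty\frac{d_k(m)}{m^{1+1/k}}P_m\Big(\frac{L+\log m}k\Big),
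\end{equation}
and let $Q_{k,\ell}$ be the polynomial with $(2-\frac1k)Q_{k,\ell}+Q_{k,\ell}'=R$. It has degree $rk$ and leading coefficient $C_{k,\ell}$. By \eqref{split} and Proposition \ref{high},
\[
\int_X^{2X}\Delta_k\Delta_\ell\,dx=\int_X^{2X}x^{1-1/k}R(\log x)\,dx
+O\big(X^{2-1/k+\e}(X^{-\kappa}+X^{-1/(2\ell)}+Y^{-1/k}+\Sigma)\big),
\]
where $\Sigma=\sum_{m\le Y}m^{-1/2-1/k}\mathcal E(t_m(X),m)$. In each column of \eqref{table}, both $X^{-1/(2\ell)}$ and $Y^{-1/k}$ are at most $X^{-\kappa}$. In the four cases $\Sigma$ is respectively
\[
\ll X^{-1/6}+Y^{1/4}X^{-1/4},\qquad
\ll Y^{3/13}X^{-1/26},\qquad
\ll Y^{1/18}X^{-1/9}+Y^{1/2}X^{-1/6},\qquad
\ll Y^2X^{-1/(2k\ell)},
\]
and each of these is $O(X^{-\kappa})$. Summing over dyadic intervals gives
\[
I_{k,\ell}(X)=X^{2-1/k}Q_{k,\ell}(\log X)+O(X^{2-1/k-\kappa+\e}).
\]
Since $\frac32-\frac16=\frac43$, $\frac32-\frac1{38}=\frac{28}{19}$ and $\frac53-\frac1{69}=\frac{38}{23}$, both theorems follow.
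\end{proof}

\section{The Vorono\"{\i} terms}\label{sec:voronoi}

\begin{proof}[Proof of Proposition \ref{resonance}]
With $t=t_m(x)$, the definition \eqref{vm} reads
\begin{equation}\label{vm2}
v_m(x)=\frac{d_k(m)}{\pi\sqrt m}\,x^{1/2}\sqrt{\frac{2\pi}{kt}}\,\cos\Big(kt+\frac{(k-3)\pi}4\Big).
\end{equation}
We apply \eqref{parseval}, pair $u$ with $-u$, and substitute $x=x_m(t)$, so that $dx=kx\,dt/t$. This yields
\begin{equation}\label{VG}
\mathcal V_m=\frac{d_k(m)}{\pi^2\sqrt m}\,\Re\int_0^\infty f_\ell(u)m^{-iu}G(u)\,du,
\end{equation}
where
\[
G(u)=\int_U^{U'}b(t)\Big(\frac t{2\pi}\Big)^{iku}\cos\Big(kt+\frac{(k-3)\pi}4\Big)dt,\qquad
b(t)=\sqrt{2\pi k}\;\omega\Big(\frac t{T_1}\Big)\frac{x_m(t)^2}{t^{3/2}}.
\]
On $[U,U']$ we have $b^{(j)}\ll_jHU^{-j}$ with $H=X^2U^{-3/2}$. Put
\[
E(u)=\frac1{U^{1/2}+|u-U|}+\frac1{U^{1/2}+|u-U'|}.
\]
We claim that, for all $u>0$,
\begin{equation}\label{Gasymp}
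G(u)=\pi i\,\omega\Big(\frac u{T_1}\Big)\frac{x_m(u)^2}u\,\chi(\oh-iu)^k\,\mathbf 1_{U<u<U'}+O\big(X^2U^{-1/2}E(u)\big).
\end{equation}

Writing the cosine as a sum of two exponentials produces the phases
\[
\phi_\pm(t)=ku\log\frac t{2\pi}\pm\Big(kt+\frac{(k-3)\pi}4\Big),\qquad
\phi_\pm'(t)=\frac{k(u\pm t)}t,\qquad\phi_\pm''(t)=-\frac{ku}{t^2}.
\]
By the first derivative test, $\phi_+$ contributes $O(HU/(U+u))$, which is $O(HUE(u))$. If $u\notin(U,U')$, then $\phi_-$ also contributes $O(HUE(u))$. Here we use the second derivative test when $u$ is within $U^{1/2}$ of an endpoint, and the first derivative test otherwise.

If $U<u<U'$, then $\phi_-$ is stationary at $t=u$. Lemma \ref{saddle} gives an error $O(HUE(u))$ and the main term
\[
\frac12\,b(u)\sqrt{\frac{2\pi u}k}\,\Big(\frac u{2\pi e}\Big)^{iku}e^{-i(k-2)\pi/4}
=\pi i\,\omega\Big(\frac u{T_1}\Big)\frac{x_m(u)^2}u\cdot e^{-ik\pi/4}\Big(\frac u{2\pi e}\Big)^{iku}.
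\]
By \eqref{chi}, $e^{-ik\pi/4}(u/2\pi e)^{iku}=\chi(\frac12-iu)^k+O(1/U)$. As $HU=X^2U^{-1/2}$, this proves \eqref{Gasymp}.

The functional equation gives $\chi(\frac12-iu)\zeta(\frac12+iu)=\zeta(\frac12-iu)$, and hence
\[
i\,f_\ell(u)\chi(\oh-iu)^k=\frac1u\,\zeta(\oh+iu)^r\zeta(\oh-iu)^k\big(1+O(1/u)\big).
\]
So the first term of \eqref{Gasymp}, inserted in \eqref{VG}, gives the main term of the proposition. The $O(1/u)$ contributes $O(m^{-1/2}X^{2+\e}U^{-2})$, by \eqref{long}.

It remains to show that
\[
\int_0^\infty|f_\ell(u)|E(u)\,du\ll U^{-5/6+\e}.
\]
Outside $[U/2,4U]$ we have $E(u)\ll(U+u)^{-1}$, and \eqref{long} bounds this part by $O(U^{-1+\e})$. Cover $[U/2,4U]$ by intervals of length $U^{2/3}$. By \eqref{short}, the integral of $|f_\ell|$ over each of them is $O(U^{-1/3+\e})$. The maxima of $E$ on these intervals add up to $O(U^{-1/2}+U^{-2/3}\log U)$. This gives the required bound.
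\end{proof}

\section{The twisted moments}\label{sec:twisted}

In this section we prove Proposition \ref{moments}.

\subsection{The case $r=1$}
Here $\ell=k+1$ and $m\le U$. The complex conjugate of the integral to be evaluated is
\[
\mathcal M=\frac1{i\sqrt m}\int_{1/2+iU}^{1/2+iV}\chi(1-s)\zeta(s)^\ell m^s\,ds.
\]
Move the path to the line $\sigma=c=1+\e$. Since $\chi(1-s)\ll U^{\sigma-1/2}$, the bound \eqref{weyl} shows that the horizontal segments contribute $O(U^{2/3+\e}+(mU)^{1/2+\e})$. On the new line we expand $\zeta(s)^\ell$ and apply Lemma \ref{gonek} with $y=n/m$. For $z\in\{U,V\}$ we have
\[
\sum_{n\ge1}d_\ell(n)\Big(\frac mn\Big)^c\Big(\frac1U+\frac1{|z-2\pi n/m|+U^{1/2}}\Big)\ll mU^{-1+\e},
\]
as one sees by separating the terms with $U/2\le2\pi n/m\le4U$ from the rest. Therefore
\begin{equation}\label{MS}
\mathcal M=\frac{2\pi}{\sqrt m}\Big(S\Big(\frac{mV}{2\pi}\Big)-S\Big(\frac{mU}{2\pi}\Big)\Big)+O\big(U^{2/3+\e}+(mU)^{1/2+\e}\big),
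\end{equation}
where $S(y)=\sum_{n\le y}d_\ell(n)e(-n/m)$.

Let $D(s)=\sum_nd_\ell(n)e(-n/m)n^{-s}$. We sort the terms according to $h=(n,m)$, put $q=m/h$, and expand the exponential in Dirichlet characters modulo $q$. With $\varphi$ denoting Euler's function and $\tau$ the Gauss sum, this gives
\begin{equation}\label{Dchar}
D(s)=\sum_{hq=m}\frac1{h^s\varphi(q)}\sum_{\psi\bmod q}\psi(-1)\tau(\overline\psi)L(s,\psi)^\ell F_h(s,\psi),
\end{equation}
where
\[
F_h(s,\psi)=\prod_{p^\nu\|h}\Big(1-\frac{\psi(p)}{p^s}\Big)^\ell\sum_{j\ge0}\frac{d_\ell(p^{\nu+j})\psi(p^j)}{p^{js}}.
\]
We have $|\tau(\overline\psi)|\le\sqrt q$. Also $F_h(s,\psi)\ll h^\e$ for $\sigma\ge\frac12$, because $d_\ell(p^{\nu+j})\le d_\ell(p^\nu)d_\ell(p^j)$. The only pole of $D(s)$ in $\sigma\geq\frac12$ is at $s=1$.

Let $y\ge m$, and suppose first that $\ell\le4$. The fourth moment of Dirichlet $L$-functions \cite[Chapter 10]{Mo} and convexity give
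\[
\sum_{\psi\bmod q}\int_{1\le|t|\le K}|L(\sigma+it,\psi)|^4\,dt\ll(qK)^{1+\e}\qquad(\sigma\ge\oh,\ K\ge2),
\]
and on $\sigma=\frac12$ the range $|t|\le1$ may be included. By \eqref{Dchar}, the corresponding integrals of $|D(\sigma+it)|$ are $O(m^{1/2+\e}K^{1+\e})$. Apply Perron's formula, truncated at a height $K\in[y,2y]$; the truncation error is $O(y^\e)$. Move the path to $\sigma=\frac12$, and average over $K$ to bound the horizontal segments. The result is
\begin{equation}\label{Sasymp}
S(y)=\operatorname*{Res}_{s=1}\frac{D(s)y^s}s+O(m^{1/2}y^{1/2+\e}).
\end{equation}

For general $\ell$, the convexity bound gives $D(s)\ll m^{1/2}(m(1+|t|))^{\ell(1-\sigma)/2+\e}$ for $\frac12\le\sigma\le1$ and $|s-1|\gg1$. We truncate Perron's formula at height $y^{1/\ell}$ and move to $\sigma=1-1/\ell$. This gives \eqref{Sasymp} with the error term $O(my^{1-1/(2\ell)+\e})$. For $y\asymp mU$, these two estimates and \eqref{MS} produce the error terms stated in (i) and (iii).

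Only the principal characters $\psi_q^0$ contribute to the residue, and $\tau(\psi_q^0)=\mu(q)$. Their part of \eqref{Dchar} is $\zeta(s)^\ell m^{-s}G_m(s)$, where
\[
G_m(s)=\sum_{hq=m}\frac{\mu(q)q^s}{\varphi(q)}\,F_h(s,\psi_q^0)\prod_{p\mid q}(1-p^{-s})^\ell.
\]
Hence the main term of $\mathcal M$ is $m^{-1/2}\int_U^VP_m(\log(u/2\pi))\,du$, with
\[
P_m(L)=\operatorname*{Res}_{s=1}\zeta(s)^\ell G_m(s)e^{(s-1)L}.
\]
The function $G_m$ is real on the real axis and is $O(m^{2\e})$ for $|s-1|\le\e$. So $P_m$ is a real polynomial of degree at most $k$, and its coefficients are $O(m^\e)$ by Cauchy's estimates. The coefficient of $L^k$ is $G_m(1)/k!$. Now $G_m(1)$ is multiplicative in $m$, and for $\nu\ge1$,
\begin{align*}
G_{p^\nu}(1)&=\Big(1-\frac1p\Big)^k\bigg(\Big(1-\frac1p\Big)\sum_{j\ge0}\frac{d_\ell(p^{\nu+j})}{p^j}-d_\ell(p^{\nu-1})\bigg)\\
&=\Big(1-\frac1p\Big)^k\sum_{j\ge0}\frac{d_\ell(p^{\nu+j})-d_\ell(p^{\nu+j-1})}{p^j}
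=\Big(1-\frac1p\Big)^k\sum_{j\ge0}\frac{d_k(p^{\nu+j})}{p^j}.
\end{align*}
Thus $G_m(1)=a_{1,k}(m)$. Since $g_{1,k}=1/k!$, parts (i) and (iii) are proved.

\subsection{The case $r=k=2$}
For pairs $\mathcal A=\{\alpha_1,\alpha_2\}$ and $\mathcal B=\{\beta_1,\beta_2\}$ of small complex numbers, put $\sigma_{\mathcal A}(n)=\sum_{n_1n_2=n}n_1^{-\alpha_1}n_2^{-\alpha_2}$ and
\[
Z_m(\mathcal A,\mathcal B)=\frac{\prod_{i,j}\zeta(1+\alpha_i+\beta_j)}{\zeta(2+\alpha_1+\alpha_2+\beta_1+\beta_2)}
\prod_{p^\nu\|m}\frac{\sum_{j\ge0}\sigma_{\mathcal A}(p^j)\sigma_{\mathcal B}(p^{j+\nu})p^{-j}}{\sum_{j\ge0}\sigma_{\mathcal A}(p^j)\sigma_{\mathcal B}(p^j)p^{-j}}.
\]
The six-term sum
\begin{equation}\label{six}
\sum_{\substack{\mathcal S\subset\mathcal A,\ \mathcal T\subset\mathcal B\\|\mathcal S|=|\mathcal T|}}
\exp\Big(-L\sum_{\alpha\in\mathcal S}\alpha-L\sum_{\beta\in\mathcal T}\beta\Big)
Z_m\big((\mathcal A\setminus\mathcal S)\cup(-\mathcal T),\,(\mathcal B\setminus\mathcal T)\cup(-\mathcal S)\big)
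\end{equation}
is holomorphic in the four shifts near the origin; see the remarks after \cite[Theorem 1.1]{HY}. Let $P_m(L)$ be its value there. The theorem of Hughes and Young \cite[Theorem 1.1]{HY} contains the following statement. Suppose that $w\ge0$ is smooth and supported in $[U/2,4U]$, with $w^{(j)}\ll_jU_0^{-j}$ and $U^{1/2+\e}\ll U_0\ll U$. Then, for $m\le U^{2/11-\e}$,
\[
\int_\R w(u)|\zeta(\oh+iu)|^4m^{-iu}\,du=\frac1{\sqrt m}\int_\R w(u)P_m\Big(\log\frac u{2\pi}\Big)du
+O\Big(U^{3/4+\e}m^{7/8}\Big(\frac U{U_0}\Big)^{9/4}\Big).
\]

To describe $P_m$, take $(\alpha_1,\alpha_2,\beta_1,\beta_2)=(z,2z,3z,4z)$. The terms of \eqref{six} become $e^{-c_izL}z^{-4}K_{i,m}(z)$, $1\le i\le6$, with absolute real constants $c_i$. Each $K_{i,m}$ is holomorphic near $0$ and real on the real axis. It is $O(m^\e)$ on a disc whose radius depends only on $\e$. Also $K_{i,m}(0)$ is an absolute constant times $a_{2,2}(m)$. Taking the constant term of the Laurent expansion gives
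\[
P_m(L)=\sum_{i=1}^6\sum_{j=0}^4\frac{(-c_iL)^j}{j!}\,\frac{K_{i,m}^{(4-j)}(0)}{(4-j)!}.
\]
This is a real polynomial with coefficients $O(m^\e)$. The coefficient of $L^4$ is an absolute constant times $a_{2,2}(m)$. For $m=1$ it equals $1/(2\pi^2)$, by Ingham's fourth moment formula \cite[Chapter 7]{Ti}. Since $a_{2,2}(1)=6/\pi^2$, the constant is $1/12=g_{2,2}$.

Finally let $U_0=U^{12/13}m^{7/26}$. For $m\le U^{1/6}$ and large $U$ we have $U^{2/3}\le U_0\le U/2$. Choose $0\le w\le1$ equal to $1$ on $[U,V]$ and supported in $[U-U_0,V+U_0]$. By \eqref{short}, replacing $w$ by the indicator function of $[U,V]$ changes both integrals by $O(U_0U^\e)$. The error term of Hughes and Young is also $O(U_0U^\e)$. This proves (ii). \qed

\section{The high frequencies}\label{sec:high}

\begin{proof}[Proof of Proposition \ref{high}]
Let $T\ge T_1$ and $M=T^k/X$, so that $1\le M\le T^k$. Let $B(t)$ be either $\zeta(\frac12-it)^k$ or $B_T(t)$. By the definition of $H_T$ in the first case, and by Lemma \ref{decomp}(i) in the second,
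\[
H_T(x)=x^{1/2}\,\Re\int_T^{4T}g(t)x^{it}\,dt+O(T^{-A}),\qquad g(t)\ll|B(t)|/T.
\]
We have $\int_X^{2X}x^{1+iv}dx\ll X^2/(1+|v|)$, and $|f_\ell|$ is even. So \eqref{parseval} gives
\[
\mathcal H_T\ll\frac{X^2}T\Big(1+\int_T^{4T}|B(t)|\int_\R\frac{|f_\ell(t+v)|}{1+|v|}\,dv\,dt\Big).
\]
By \eqref{long}, the range $|v|>T/2$ contributes $O(T^{-1+\e})$ to the inner integral. Writing $Z_v(t)=1+|\zeta(\frac12+it+iv)|$, we conclude that
\begin{equation}\label{HR}
\mathcal H_T\ll X^2T^{-1+\e}\big(1+\mathcal R(B)\big),\qquad
\mathcal R(B)=\sup_{|v|\le T/2}\|BZ_v^\ell\|_1.
\end{equation}
Uniformly for $|v|\le T/2$, \eqref{twelfth} gives
\begin{equation}\label{Znorms}
\|Z_v\|_4\ll T^\e,\qquad
\|Z_v^4\|_{8/7}\ll T^{1/16+\e},\qquad
\|Z_v^4\|_{6/5}\ll T^{1/12+\e},\qquad
\|Z_v^4\|_2\ll T^{1/4+\e}.
\end{equation}
Note also that $X^2/T_1=X^{2-1/k}Y^{-1/k}\le X^{2-1/k-\kappa}$.

\medskip\noindent\emph{Case $(2,3)$.} Here $T_1=X^{2/3}$. By H\"older's inequality and \eqref{mvt},
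\[
\|B_TZ_v^3\|_1\le\|B_T\|_4\|Z_v\|_4^3\ll T^\e(1+M^{1/2}T^{-1/4}).
\]
Thus $\mathcal H_T\ll T^\e(X^2T^{-1}+X^{3/2}T^{-1/4})$, and the sum over $T\ge T_1$ is $O(X^{4/3+\e})$.

\medskip\noindent\emph{Case $(2,4)$.} If $T\le X^{4/7}$, then $M\le T^{1/4}$. A translation of $t$ by $v$ only multiplies the coefficients of $B_T$ by numbers of modulus one. So \eqref{watt} and \eqref{mvt} give $\|B_TZ_v^2\|_2\ll T^\e$, and $\mathcal R(B_T)\ll T^\e$ by the Cauchy--Schwarz inequality. These $T$ contribute $O(X^{2+\e}/T_1)$.

If $T>X^{4/7}$, then $M>T^{1/4}$, and
\[
\|B_TZ_v^4\|_1\le\|B_T\|_8\|Z_v^4\|_{8/7}\ll M^{1/2}T^{-1/16+\e}.
\]
Thus $\mathcal H_T\ll X^{3/2}T^{-1/16+\e}$. These $T$ contribute $O(X^{3/2-1/28+\e})$, which is acceptable.

\medskip\noindent\emph{Case $(3,4)$.} Here $T_1=X^{10/23}$. Write $B_T=B'+B''$, where $B'$ is the restriction of $B_T$ to the set on which $|B_T|\le T^{1/4}$. In \eqref{huxley}, the second term dominates for $\lambda\le T^{1/4}$ and the first for $\lambda\ge T^{1/4}$. Summing over the $O(\log T)$ relevant dyadic values of $\lambda\geq1$, and treating $|B_T|\le1$ trivially, we find that
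\[
\|B'\|_6\ll M^{1/6}T^\e,\qquad\|B''\|_2\ll(M/T)^{1/2}T^\e.
\]
H\"older's inequality and \eqref{Znorms} now give $\mathcal R(B_T)\ll T^\e(M^{1/6}T^{1/12}+M^{1/2}T^{-1/4})$. Hence
\[
\mathcal H_T\ll T^\e\big(X^{11/6}T^{-5/12}+X^{3/2}T^{1/4}\big).
\]
The range $T_1\le T\le X^{4/7}$ therefore contributes $O(X^{38/23+\e}+X^{23/14+\e})$.

For $T>X^{4/7}$ we take $B(t)=\zeta(\frac12-it)^3$. Then \eqref{twelfth} gives
\[
\|BZ_v^4\|_1\le\|Z_0\|_7^3\|Z_v\|_7^4\ll T^{3/8+\e}.
\]
So $\mathcal H_T\ll X^2T^{-5/8+\e}$, and these $T$ contribute $O(X^{23/14+\e})$. This suffices, since $23/14<38/23$.

\medskip\noindent\emph{Case $(k,k+1)$ under the Lindel\"of hypothesis.} With $B(t)=\zeta(\frac12-it)^k$ we have $\mathcal R(B)\ll T^\e$. The sum over $T\ge T_1$ is $O(X^{2+\e}/T_1)$.
\end{proof}

\section{A technical lemma}\label{sec:technical}

It remains to prove Lemma \ref{decomp}. The argument is a smoothed form of the classical derivation of the truncated Vorono\"{\i} formula \cite[Section 12.4]{Ti}.

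\begin{proof}[Proof of Lemma \ref{decomp}\,{\rm(i)}]
Let $T\le t\le4T$, and let $N$ be a large fixed power of $T$. In the formula
\[
\sum_{m\ge1}\frac{d_k(m)}{m^{1/2-it}}e^{-m/N}=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\zeta(\oh-it+w)^k\,\Gamma(w)N^w\,dw,
\]
move the path to $\Re w=-\frac12$. The pole at $w=0$ gives $\zeta(\frac12-it)^k$. The pole at $w=\frac12+it$ contributes an amount exponentially small in $T$, and the new integral is $O(T^kN^{-1/2})$. Since $X\le T^{2k}$, the functional equation now gives
\begin{equation}\label{HK}
H_T(x)=\frac{x^{1/2}}\pi\,\Re\sum_{m\ge1}\frac{d_k(m)}{\sqrt m}\,e^{-m/N}J_{m,T}(x)+O(T^{-A}),
\end{equation}
where, by \eqref{chi},
\[
J_{m,T}(x)=\int_0^\infty W\Big(\frac tT\Big)\chi(\oh+it)^k\frac{(mx)^{it}}{\frac12+it}\,dt
=e^{ik\pi/4}\int_0^\infty\frac{W(t/T)\rho(t)^k}{\frac12+it}\,e^{i\Phi(t)}\,dt
\]
and $\Phi(t)=kt\log(e\,t_m(x)/t)$.

We have $\Phi'(t)=k\log(t_m(x)/t)$, and $\Phi^{(j)}(t)\ll_jT^{1-j}$ for $j\ge2$. Also $t_m(X)\le t_m(x)\le\sqrt2\,t_m(X)$. If $m\notin\mathcal N_T$, it follows that $|\Phi'|\ge k\log2$ on $[T,4T]$. Repeated integration by parts then makes $J_{m,T}(x)$ smaller than any fixed power of $T$, uniformly in $m$. So these $m$ may be discarded from \eqref{HK}. For $m\in\mathcal N_T$ we have $e^{-m/N}=1+O(T^k/N)$, and (i) follows.
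\end{proof}

\begin{proof}[Proof of Lemma \ref{decomp}\,{\rm(ii)}]
Fix $0<\eta<1/(2k)$. Choose $T_0=2^{-j}T_1$, with $j$ a positive integer, such that $X^{1/k-\eta}\le T_0<2X^{1/k-\eta}$. We have $\omega(t/T)+W(|t|/T)=\omega(t/2T)$. So \eqref{inversion} gives, with convergence in $L^2[X,2X]$,
\[
\Delta_k(x)=\Lambda(x)+\sum_{j\ge0}H_{2^jT_0}(x),\qquad
\Lambda(x)=\frac{x^{1/2}}{2\pi}\int_\R\omega\Big(\frac t{T_0}\Big)f_k(t)x^{it}\,dt.
\]

We first bound $\Lambda(x)$. It is an average of sharply truncated integrals:
\[
\Lambda(x)=-\int_1^2\omega'(y)\,\frac1{2\pi i}\int_{1/2-iyT_0}^{1/2+iyT_0}\zeta(s)^k\frac{x^s}s\,ds\,dy.
\]
Move the inner path to $\sigma=-A$. The pole at $s=0$ contributes $O(1)$. On the new path the functional equation gives
\[
\zeta(s)^kx^s\ll X^{1/2}(T_0^k/X)^{1/2-\sigma}|\zeta(1-s)|^k.
\]
As $T_0^k/X\ll X^{-k\eta}$, the vertical segment contributes $O(1)$ once $A$ is large in terms of $\eta$. After integration over $y$, the horizontal segments contribute $O(X^{1/2+\e}/T_0)$, by \eqref{long}. Hence $\Lambda(x)\ll X^{1/2+\e}/T_0$.

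Next let $T_0\le T<T_1$ and $m\in\mathcal N_T$, and write $t^*=t_m(x)\asymp T$. Substitute $t=t^*y$ in $J_{m,T}(x)$. The phase becomes $kt^*y(1-\log y)$, whose only stationary point is the nondegenerate one at $y=1$. The amplitude is supported in a fixed compact subset of $(0,\infty)$ and has bounded derivatives. The stationary phase expansion therefore gives
\[
J_{m,T}(x)=W\Big(\frac{t^*}T\Big)\sqrt{\frac{2\pi}{kt^*}}\,\exp\Big(ikt^*+\frac{i(k-3)\pi}4\Big)+O(T^{-3/2}).
\]
By \eqref{Yrange} we have $T\le X^{1/(k-1)}$, so $m\ll T^k/X\le T$. Also $W(t_m(x)/T)=0$ for $m\notin\mathcal N_T$. Part (i) and \eqref{vm2} now show that
\[
H_T(x)=\sum_{m\ge1}W\Big(\frac{t_m(x)}T\Big)v_m(x)+O(X^{1/2+\e}/T).
\]
Sum this over $T=T_0,2T_0,\dots,T_1/2$. The weights telescope to $\omega(t_m(x)/T_1)-\omega(t_m(x)/T_0)$. The second term vanishes because $t_m(x)\ge2\pi X^{1/k}>2T_0$, and the first vanishes for $m>Y$. The total error is $O(X^{1/2-1/k+\eta+\e})$. Since $\eta$ may be taken arbitrarily small, this proves (ii).
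\end{proof}

\end{document}
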